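\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{\mathcal{O}}
\title{Projectivity of K\"ahler Moishezon spaces via Serre vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
{\bf Abstract}.
\end{center}

Moishezon showed that a K\"ahler metric forces a Moishezon manifold to be projective [Mo 1], and that this can fail in the presence of singularities [Mo 2]. After work of Vuono [V] on isolated singularities, Namikawa [Na, Theorem 6] extended the result to all spaces with 1-rational singularities. His argument rests on the Nakai--Moishezon criterion for Moishezon spaces.

This note gives a simpler proof of Namikawa's theorem (Theorem 6). It uses no numerical ampleness criterion on a Moishezon space, and the only intersection numbers in it are degrees on curves. We blow up each subvariety to a projective manifold, where the K\"ahler form shows that a certain line bundle is ample. Serre vanishing for these bundles and an induction on dimension then finish the proof.

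The Appendix compares this argument with the earlier ones and records the ideas borrowed from them.
\vspace{0.15cm}

\begin{center}
{\bf 1. Vanishing of cohomology on a K\"ahler Moishezon variety}
\end{center}

Varieties, subvarieties and curves are compact, reduced and irreducible complex spaces. A variety is {\em Moishezon} if the transcendence degree of its field of meromorphic functions equals its dimension. K\"ahler forms are understood as in [Gr], [Mo 2]. In particular, a K\"ahler form is locally induced by a K\"ahler form on an ambient open subset of $\mathbf{C}^N$, and its pull-back to a manifold is closed.

Throughout this section $X$ is a Moishezon variety, with arbitrary singularities, and $\omega$ is a K\"ahler form on $X$.
\vspace{0.15cm}

{\bf Definition 1}. A line bundle $L$ on $X$ {\em dominates} $\omega$ if
$$(L.C)\ \geq\ \int_C\omega \qquad\text{for every curve } C\subset X.$$

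We need three classical facts.
\vspace{0.12cm}

(A) {\em Chow's lemma} ([Mo 1], cf.\ [U, \S 3]). Subvarieties of a Moishezon variety are Moishezon. Every Moishezon variety has a nonzero coherent ideal whose blow-up is a projective manifold.\footnote{This is often stated for a finite sequence of blow-ups. Over a compact space such a sequence is a single blow-up (cf.\ [H-R]). Indeed, in the notation of (B), if $J\subset\cO_V$ is a coherent ideal and $j\gg0$, then $J(j)$ is generated by the ideal $J':=\mu_*(J(j))\subset I^j$, and the blow-up of $J$ is the blow-up of $IJ'$.}
\vspace{0.12cm}

(B) {\em Serre's theorem for a blow-up} ([EGA, (2.2.1), (2.3.1)]; for complex spaces see [G-R], [B-S, Chapter IV]). Let $\mu:V\to W$ be the blow-up of a coherent ideal $I$ on a variety $W$, and put $\cO_V(1):=I\cO_V$. For a coherent sheaf $G$ on $W$, let $G'$ be the coherent sheaf on $V$ defined by the graded module $\bigoplus_j I^jG$. Then, for $j\gg0$,
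$$\mu_*(G'(j))=I^jG,\qquad R^i\mu_*(G'(j))=0\quad(i>0).$$

(C) On a projective manifold, the sum of a nef and an ample $\mathbf{Q}$-divisor is ample ([Kl], [La, Corollary 1.4.10]).
\vspace{0.2cm}

{\bf Lemma 2}. {\em Suppose that $L$ dominates $\omega$, and let $W\subset X$ be a subvariety. Then there are a coherent ideal $I\subset\cO_W$ and an integer $k>0$ such that}

(a) {\em $I\otimes L^k$ has a nonzero global section;}

(b) {\em for each coherent sheaf $G$ on $W$, we have $H^i(W,I^jG\otimes L^{jk})=0$ for $i>0$ and $j\gg0$.}
\vspace{0.15cm}

{\em Proof}. By (A), choose $I$ whose blow-up $\mu:V\to W$ is a projective manifold.

We first recall why $\cO_V(1)$ has a Chern form $\theta$ with $\theta+k\mu^*\omega>0$ for some integer $k>0$ (cf.\ [Fu, Lemma 4.4]). Cover $W$ by finitely many open sets $U_a$ on which $I$ has finitely many generators. These embed $\mu^{-1}(U_a)$ in $U_a\times\mathbf{P}^{r_a}$ and give a Fubini--Study metric $h_a$ on $\cO_V(1)$ there, with Chern form $\theta_a$. Let $\{\rho_a\}$ be the pull-back to $V$ of a smooth partition of unity subordinate to $\{U_a\}$, and let $\theta$ be the Chern form of the metric $\prod h_a^{\rho_a}$. On a nonzero tangent vector killed by $d\mu$, the terms involving derivatives of the $\rho_a$ vanish, so $\theta$ agrees with $\sum\rho_a\theta_a$ and is positive. On every other nonzero tangent vector, the semipositive form $\mu^*\omega$ is positive. Since the unit tangent bundle of $V$ is compact, a large $k$ works.

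Put $A:=\cO_V(1)\otimes\mu^*L^k$. Let $H$ be an ample line bundle on $V$ with Chern form $\eta$, and take a rational $\epsilon>0$ with $\theta+k\mu^*\omega\geq\epsilon\eta$. A curve $C\subset V$ is either contracted by $\mu$ or mapped finitely onto a curve of $X$. In both cases $(\mu^*L.C)\geq\int_C\mu^*\omega$, so
$$(A.C)\ \geq\ \int_C(\theta+k\mu^*\omega)\ \geq\ \epsilon\,(H.C).$$
Thus $A-\epsilon H$ is nef, and $A$ is ample by (C).

By (B) and the projection formula,
$$H^i(W,I^jG\otimes L^{jk})=H^i(V,G'\otimes A^j)\qquad(i\geq0,\ j\gg0).$$
Serre vanishing on $V$ now gives (b). For $G=\cO_W$ we have $G'=\cO_V$, so the case $i=0$ shows that $I^e\otimes L^{ek}$ has a nonzero section for some $e>0$. Replacing $(I,k)$ by $(I^e,ek)$, we obtain (a) and keep (b). \hfill$\square$
\vspace{0.2cm}

{\bf Proposition 3}. {\em Suppose that $L$ dominates $\omega$. Then, for each coherent sheaf $F$ on $X$,}
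$$H^i(X,F\otimes L^m)=0\qquad(i>0,\ m\gg0).$$

{\em Proof}. We use induction on $d:=\dim\mathrm{Supp}\,F$, the case $d\leq0$ being trivial. By the Nullstellensatz and compactness, $F$ is annihilated by a finite product of ideals of irreducible components of its support, repetitions allowed. Multiplying $F$ by these ideals one at a time gives a finite filtration, and it suffices to treat its graded pieces. So we may assume that $F$ is a coherent sheaf on a subvariety $W$ of dimension $d$.

Take $I$, $k$ and a nonzero section $s$ of $I\otimes L^k$ as in Lemma 2. Multiplication by $s$ is a map $F\to F\otimes L^k$, which we split into exact sequences
$$0\to K\to F\to R\to0,\qquad 0\to R\to F\otimes L^k\to Q\to0.$$
The sheaves $K$ and $Q$ are supported on the zero set of $s$ in $W$, which has dimension less than $d$. Hence there is $m_0$ such that $K\otimes L^m$ and $Q\otimes L^m$ have no higher cohomology for $m\geq m_0$. For such $m$ and for $i>0$, the two sequences show that $s$ maps $H^i(W,F\otimes L^m)$ onto $H^i(W,F\otimes L^{m+k})$. By iteration,
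$$s^j:H^i(W,F\otimes L^m)\longrightarrow H^i(W,F\otimes L^{m+jk})$$
is surjective for all $j\geq1$.

But $s^j$ is a section of $I^j\otimes L^{jk}$, so this map factors through $H^i(W,I^jG\otimes L^{jk})$, where $G:=F\otimes L^m$. That group is zero for $j\gg0$ by Lemma 2(b). Therefore $H^i(W,F\otimes L^{m+jk})=0$ for $j\gg0$. Applying this to $m=m_0,\dots,m_0+k-1$ completes the induction. \hfill$\square$
\vspace{0.2cm}

{\bf Corollary 4}. {\em If $L$ dominates $\omega$, then $X$ is projective and $L$ is ample.}
\vspace{0.15cm}

{\em Proof}. This is the usual cohomological criterion; we recall the argument. By Proposition 3 for ideals of points, and by compactness, some power $L^a$ is globally generated. It defines a map $\varphi:X\to\mathbf{P}^N$. By Proposition 3 for ideals of pairs of points, any two points are separated by the sections of some power of $L^a$. They cannot lie in the same connected component of a fiber of $\varphi$, since $L^a$ is trivial on the fibers. So $\varphi$ is finite, and the assertion follows from GAGA. \hfill$\square$
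\vspace{0.15cm}

\begin{center}
{\bf 2. Application: Varieties with 1-rational singularities}
\end{center}

A variety $X$ has {\em 1-rational singularities} if it is normal and $R^1\pi_*\cO_Y=0$ for a resolution $\pi:Y\to X$. This sheaf does not depend on the resolution (cf.\ [Ko, Definition 12]). To find a dominating line bundle on such a variety we use two more facts from projective geometry.
\vspace{0.12cm}

(D) On a projective manifold, a numerically trivial 1-cycle is zero in rational homology. This follows from the hard Lefschetz theorem and the Lefschetz theorem on $(1,1)$-classes.
\vspace{0.12cm}

(E) On a complex projective scheme, a line bundle of degree zero on all curves has a positive power in $\mathrm{Pic}^0$ [La, Corollary 1.4.38]. In particular, its first Chern class is torsion.
\vspace{0.2cm}

{\bf Proposition 5} (cf.\ [Ko-Mo, (12.1.4), (12.1.5)]). {\em On a Moishezon variety $X$ with 1-rational singularities, every K\"ahler form $\omega$ is dominated by a line bundle.}
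\vspace{0.15cm}

{\em Proof}. By (A), take a resolution $\pi:Y\to X$ with $Y$ projective.

(i): By (D), integration of $\pi^*\omega$ is a linear form on the space $N_1(Y)_{\mathbf{R}}$ of 1-cycles modulo numerical equivalence. It vanishes on the subspace spanned by the $\pi$-contracted curves. This subspace is defined over $\mathbf{Q}$, so its annihilator is spanned by classes of line bundles. Hence there are real numbers $x_1,\dots,x_l$ and line bundles $M_1,\dots,M_l$ on $Y$, each of degree zero on all contracted curves, such that
$$\int_{C'}\pi^*\omega=\sum x_i\,(M_i.C')\qquad\text{for every curve } C'\subset Y.$$

(ii): For $p\in X$, the exponential sequence gives an exact sequence
$$0=(R^1\pi_*\cO_Y)_p\to(R^1\pi_*\cO_Y^*)_p\to(R^2\pi_*\mathbf{Z})_p=H^2(\pi^{-1}(p),\mathbf{Z}).$$
By (E), the image of $M_i$ in the last group is torsion. So some positive power $M_i^r$ is trivial over a neighborhood of $p$. By compactness, one $r$ serves for all $p$ and $i$. As $X$ is normal, $\pi_*\cO_Y=\cO_X$. Thus $B_i:=\pi_*(M_i^r)$ is a line bundle with $\pi^*B_i=M_i^r$. Every curve of $X$ is the image of a curve of $Y$, because $Y$ is projective. With $y_i:=x_i/r$, the formula in (i) therefore gives
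$$\int_C\omega=\sum y_i\,(B_i.C)\qquad\text{for every curve } C\subset X.$$

(iii): By compactness, the Chern form of a smooth metric on $B_i$ is bounded above and below by constant multiples of $\omega$. So there is $c>0$ with $\sum|(B_i.C)|\leq c\int_C\omega$ for all curves $C$. Put $n_i:=\lfloor(c+1)y_i\rfloor$ and $L:=\bigotimes B_i^{n_i}$. Then
$$(L.C)\ \geq\ (c+1)\int_C\omega-\sum|(B_i.C)|\ \geq\ \int_C\omega,$$
as required. \hfill$\square$
\vspace{0.2cm}

{\bf Theorem 6} (Namikawa). {\em Every K\"ahler Moishezon variety with 1-rational singularities is projective.}
\vspace{0.15cm}

{\em Proof}. Apply Corollary 4 to the line bundle of Proposition 5. \hfill$\square$
\vspace{0.2cm}

{\bf Remark}. Rational singularities are 1-rational, so they are covered. The hypothesis on the singularities enters only in step (ii) above. By [Mo 2] it cannot simply be omitted.
\vspace{0.15cm}

\begin{center}
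{\bf Appendix: Comparison with earlier proofs}
\end{center}

The proof in [Na] obtains a $\mathbf{Q}$-line bundle $L$ from [Ko-Mo, (12.1.5)] and an approximation of K\"ahler forms. Ampleness is then proved in three steps:

(1) Kleiman's inequality $(L^{\dim W}.W)\geq0$ for nef bundles is applied on Moishezon varieties;

(2) the inequality is made strict by blowing up a point of $W$;

(3) the Nakai--Moishezon criterion for Moishezon varieties is quoted from [Mo 1].

The shortest alternative we know is Koll\'ar's method [Ko, Proposition 10], combined with Lelong's lower bound for the area of a curve. It regards $X$ as an algebraic space, by Artin's theorem [A], and quotes [Ko-Mo, (12.1.4)] and Seshadri's criterion for algebraic spaces. The standard proof of Seshadri's criterion is again (1)--(3). Claudon and H\"oring [C-H, Theorem 3.1] give a different proof for strongly $\mathbf{Q}$-factorial klt singularities, by the minimal model program.

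Section 1 replaces all of (1)--(3), including the proof of the criterion quoted in (3). The saving comes from the fact that one ample bundle on the blow-up supplies both the section $s$ and the vanishing that makes $s^j$ zero on cohomology. We therefore need neither algebraization, nor higher intersection numbers or Riemann--Roch on Moishezon spaces. The only numerical test of ampleness left is (C), on a projective manifold. It rests on the projective cases of (1) and (3), which the proofs of [Na] and [Ko] also contain.

The individual devices have precedents. Chow's lemma combined with induction on the support is the method of Grothendieck's finiteness theorem [EGA, (3.2.1)]. Testing ampleness by sections on all subvarieties goes back to Grauert [Gr], and the surjectivity step in Proposition 3 is familiar from the proof of Nakai's criterion [Kl]. Ample divisors on blow-ups are used in a related way by Goodman [Go]. The gluing of K\"ahler currents in [D-P] is an analytic counterpart of the induction. For manifolds, a sharper form of Moishezon's theorem is due to Boucksom [Bo, Theorem 1.2.13]. Finally, Proposition 5 is not new: (i) and (ii) are the argument of Koll\'ar and Mori in dual form, and (iii) is Namikawa's approximation carried out by rounding. It is proved here so that nothing depends on the lemmas of [Na].

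\end{document}
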